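# Non-mean-field criticality and uniqueness in one-dimensional long-range random field models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin chains with couplings $|x-y|^{-\alpha}$ in an i.i.d. Gaussian field. For the Ising chain with $1<\alpha<3/2$, we prove that the exponent of the critical isotherm satisfies $\delta\ge 1/(3-2\alpha)$ on the phase boundary, at every positive temperature and disorder strength. Hence mean-field behavior fails throughout the predicted range $4/3<\alpha<3/2$. For $\alpha\ge 3/2$, including the marginal exponent, we prove almost sure uniqueness of the Gibbs measure for any compact spin space, which covers the Potts and $O(N)$ chains. Both results follow from one regularity criterion for the pressure, whose proof uses no correlation inequalities.

## 1 Introduction

A random field can destroy a phase transition, and it is expected to change the critical behavior of a transition that survives. We study both effects for the chain with couplings $J_{xy}=|x-y|^{-\alpha}$, $\alpha>1$.

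Fix a compact subset $\Sigma$ of the closed unit ball of $\mathbb R^N$ and an a priori probability measure on $\Sigma$. The Ising, Potts and $O(N)$ models correspond to $\Sigma=\{\pm1\}$, $\{e_1,\dots,e_N\}$ and $\mathbb S^{N-1}$. For a finite set $\Lambda\subset\mathbb Z$, a boundary condition $\eta$ and a field $g:\mathbb Z\to\mathbb R^N$, the Hamiltonian is
$$
\mathcal H^\eta_{\Lambda;g}(\sigma)=-\sum_{\{x,y\}\subset\Lambda}J_{xy}\,\sigma_x\cdot\sigma_y-\sum_{x\in\Lambda,\,y\notin\Lambda}J_{xy}\,\sigma_x\cdot\eta_y-\sum_{x\in\Lambda}g_x\cdot\sigma_x .
$$
At inverse temperature $\beta$, let $Z^\eta_\Lambda(g)$ be the partition function and $Z_\Lambda(g)$ its version with free boundary condition. Let $\mathcal G(g)$ be the set of infinite-volume Gibbs measures. We take $g=\varepsilon h+H$, where the $h_x$ are i.i.d. standard Gaussian vectors in $\mathbb R^N$. The parameters $(\beta,\varepsilon,H)$ range over $\mathcal P=(0,\infty)^2\times\mathbb R^N$.

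The *pressure*
$$
p(H)=\lim_{n\to\infty}\frac1{\beta n}\,\mathbb E\log Z_{[1,n]}(\varepsilon h+H)
$$
is continuous on $\mathcal P$, and it is convex and $1$-Lipschitz in $H$. We measure its regularity at a point of $\mathcal P$ by
$$
\omega(t)=\frac1t\max_{|w|\le t}\big(p(H+w)+p(H-w)-2p(H)\big),\qquad \zeta=\liminf_{t\downarrow0}\frac{\log\omega(t)}{\log t}.
$$
The function $\omega$ is nondecreasing and bounded by $2$.

For the Ising model, the right derivative of $p$ is the mean magnetization $M(H)=\mathbb E\,\mu^+_H(\sigma_0)$ of the plus state. Since $p$ is even, at $H=0$ we have
$$
M(t/2)\le\omega(t)\le 2M(t). \tag{1.1}
$$
Thus $\delta:=1/\zeta$ is the exponent in $M(H)\approx H^{1/\delta}$ whenever that exponent exists. A jump of the magnetization gives $\delta=\infty$, and mean-field theory gives $\delta=3$.

The argument of Imry and Ma [15] places the threshold for long-range order at $\alpha=3/2$. Aizenman and Wehr [3] proved uniqueness for the Ising chain when $\alpha\ge3/2$. Cassandro, Orlandi and Picco [7] obtained order in part of the remaining range, assuming a large nearest-neighbor coupling. Ding, Huang and Maia [11] obtained it for all $1<\alpha<3/2$. Two questions are left open by these works.

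The first concerns the nature of the transition. Field theory and simulations predict mean-field exponents for $\alpha<4/3$ and non-classical exponents for $4/3<\alpha<3/2$ [4, 5, 10, 13, 16]. Rigorous results beyond the mean-field regime exist for long-range models without a random field, such as those of Slade [18] and Hutchcroft [14]. We know of none for this chain. Our first theorem rules out mean-field behavior in exactly the predicted range.

**Theorem 1.1.** *Let $1<\alpha<3/2$, and let $\mathcal N\subset\mathcal P$ be the set of parameters at which the Gibbs measure is non-unique with positive probability. Then $\zeta\le3-2\alpha$ on the closure of $\mathcal N$ in $\mathcal P$.*

*In particular, for the Ising model, let $(\beta,\varepsilon)\in(0,\infty)^2$ be a limit of points with $M(0)>0$. Then*
$$
\limsup_{H\downarrow0}\frac{M(H)}{H^{\gamma}}=\infty\quad\text{for every }\gamma>3-2\alpha,\qquad\text{that is,}\qquad\delta\ge\frac1{3-2\alpha}.
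$$

The bound exceeds $3$ exactly when $\alpha>4/3$, and it diverges as $\alpha\uparrow3/2$. It equals the value of $\delta$ given by the scaling theory of [5] under the two-exponent ansatz. For small $\varepsilon$, the point $\beta_c(\varepsilon)=\inf\{\beta:M(0)>0\}$ is finite by [11] and positive by Dobrushin's criterion, so the theorem applies there.

The second question is whether any phase transition can occur for $\alpha\ge3/2$. The Aizenman–Wehr argument shows that all Gibbs measures have the same spatially averaged magnetization. For Ising spins, monotonicity turns this into uniqueness. For Potts or $O(N)$ spins it leaves room for glassy states that differ locally. Dario, Harel and Peled conjectured that such local differences do not occur in two-dimensional short-range systems [9, Conjecture 2.1]. We prove the analogue for long-range chains, including the exponent $\alpha=3/2$, which is marginal in the same way as dimension two.

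**Theorem 1.2.** *Let $\alpha\ge3/2$. For every spin space and every $(\beta,\varepsilon,H)\in\mathcal P$, the Gibbs measure is almost surely unique, and $\zeta\ge1$.*

Both theorems come from the following criterion.

**Theorem 1.3.** *Let $\alpha>1$. The set $\mathcal U=\{\zeta>\max(3-2\alpha,0)\}$ is open in $\mathcal P$. At every point of $\mathcal U$ we have $\zeta\ge1$, there is almost surely a unique Gibbs measure $\mu$, and*
$$
\mathbb E\,\mu\Big(\Big|\frac1n\sum_{x=1}^n\sigma_x-\nabla p(H)\Big|^2\Big)\le n^{-1+o(1)}. \tag{1.2}
$$

Theorem 1.1 is a one-sided bound, valid along a sequence of fields. We do not prove that the transition is continuous, nor that it is mean-field for $\alpha<4/3$. The proof also does not cover the two-dimensional models of [11].

### 1.1 Proof strategy for the criterion

Suppose that $\omega(t)\lesssim t^\gamma$. The average of the random field over a block of length $n$ is a Gaussian of size $n^{-1/2}$. It therefore smooths the free energy of the block on that scale. This variable is also the basic tool of [2, 3, 8, 9]. Smoothness passes from the block to the pressure, up to the cost of decoupling the block from its exterior.

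We measure this cost by exchanging the block between two independent samples. Exchanges of this type appear for the planar model in [1]. The cost is quadratic in the difference of the two samples. If block magnetizations are of size $\omega(n^{-1/2})\approx n^{-\gamma/2}$, the cost is about $n^{2-\alpha-\gamma}$. This improves the exponent $\gamma$ precisely when $\gamma>3-2\alpha$.

The main difficulty is to show that block magnetizations really are this small, since $\omega$ controls only a mean response. Gaussian concentration loses a power of $n$ and misses the threshold $4/3$. We instead use the exchange to show that a free energy increment is Lipschitz in the number of resampled sub-blocks. The Lipschitz constant is set by magnetizations on smaller scales, which allows an induction.

### 1.2 Proof strategy for $\alpha\ge3/2$

Here it suffices to prove $\zeta>0$. For $\alpha>3/2$ this follows from the trivial bound on the exchange cost. For $\alpha=3/2$, the Aizenman–Wehr argument gives only $\omega(0+)=0$. Because the exchange cost is quadratic, a small value of $\omega$ improves superlinearly on a smaller scale, and iteration gives a power law.

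Section 2 proves Theorems 1.3 and 1.1. We introduce the exchange in Section 2.1 and deduce the theorems from three estimates in Section 2.2. These estimates are proved in Sections 2.3–2.5. Section 3 proves Theorem 1.2.

## 2 The regularity criterion

Put $s=\min(\alpha-1,3/4)$ and $\gamma_0=\max(1-2s,0)=\max(3-2\alpha,0)$. Intervals are subsets of $\mathbb Z$, and we write
$$
B=[1,n],\qquad t_n=\varepsilon/\sqrt n .
$$
Constants $C$ may change from line to line and never depend on a length scale.

For an interval $I$ and $w\in\mathbb R^N$, let $F_I(w)=\beta^{-1}\log Z_I(\varepsilon h+H+w)$. We have
$$
\sum_{x\in I,\,y\notin I}J_{xy}\le C|I|^{1-s},\qquad \big|\mathbb EF_I(w)-|I|\,p(H+w)\big|\le C|I|^{1-s},\qquad \operatorname{Var}F_I(w)\le\varepsilon^2|I|. \tag{2.1}
$$
The second bound follows from the first by tiling with translates of $I$. The third is the Gaussian Poincaré inequality.

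Fix a subgradient $m$ of $p$ at $H$, and set
$$
S_I(\sigma)=\sum_{x\in I}(\sigma_x-m),\qquad \Delta(w)=p(H+w)-p(H)-m\cdot w .
$$
Then $|S_I|\le2|I|$ and $0\le\Delta(w)\le|w|\,\omega(|w|)$.

### 2.1 The exchange map

For $\mu\in\mathcal G(g)$, define
$$
\Phi_\mu(w,I)=\beta^{-1}\log\mu\big(e^{\beta w\cdot S_I}\big).
$$
Let $\mu^{w,I}$ be the probability measure proportional to $e^{\beta w\cdot S_I}\mu$. It belongs to $\mathcal G(g+w\mathbf 1_I)$.

For $f:\mathbb Z\to\mathbb R^N$, let $\|f\|=\sup_x|f_x|+\sum_x|f_{x+1}-f_x|$, so that $\|w\mathbf 1_I\|=3|w|$. Define
$$
\mathcal G_t=\bigcup_{\|f\|\le t}\mathcal G(\varepsilon h+H+f),\qquad R_I(t)=\frac1{|I|}\sup_{\mu\in\mathcal G_t}\mu\big(|S_I|^2\big)^{1/2}\le2 .
$$
By Minkowski's inequality, $|I|R_I(t)$ is subadditive in $I$.

The pairs $(f,\mu)$ range over a compact set, and the Gibbs property is closed in $(h,f,\mu)$ for the product and weak topologies. Hence all suprema and infima over Gibbs measures below are semicontinuous in $h$. For the same reason, a Gibbs measure can be selected measurably in $h$.

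For two configurations, write $d=\sigma-\sigma'$ and $d(I)=\sum_{x\in I}d_x$. Set
$$
Y(D,D')=\sum_{x\in D,\,y\in D'}J_{xy}\,d_x\cdot d_y,\qquad Y_D=Y(D,D^c),\qquad \mathcal Y_n(t)=\sup_{\mu,\nu\in\mathcal G_t}\mu\otimes\nu\big(|Y_B|\big).
$$
For finite $D$, let $\pi_D$ be the map that exchanges $\sigma$ and $\sigma'$ on $D$.

**Lemma 2.1.** *Let $\mu\in\mathcal G(g)$ and $\nu\in\mathcal G(g')$, and put $W=Y_D+\sum_{x\in D}(g_x-g'_x)\cdot d_x$. For every bounded measurable $G$,*
$$
\mu\otimes\nu(G\circ\pi_D)=\mu\otimes\nu\big(Ge^{-\beta W}\big). \tag{2.2}
$$
*If $D\subset B$, then*
$$
\Phi_\mu(w,B)\le\Phi_\nu(w,B)+\mu^{w,B}\otimes\nu\big(W+w\cdot d(B\setminus D)\big). \tag{2.3}
$$

*Proof.* Condition on both configurations outside $D$. The involution $\pi_D$ preserves the a priori measure and increases the sum of the two Hamiltonians by $W$. This gives (2.2).

Now take $G=\exp\big(\beta w\cdot S_B(\sigma)-\beta w\cdot d(B\setminus D)\big)$, for which $G\circ\pi_D=e^{\beta w\cdot S_B(\sigma')}$. Then
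$$
e^{\beta\Phi_\nu(w,B)}=e^{\beta\Phi_\mu(w,B)}\;\mu^{w,B}\otimes\nu\big(e^{-\beta(W+w\cdot d(B\setminus D))}\big),
$$
and Jensen's inequality gives (2.3). ∎

Let $X_I^+(w)$ and $X_I^-(w)$ be the supremum and the infimum of $\Phi_\mu(w,I)$ over all $\mu\in\mathcal G(\varepsilon h+H+f)$ with $\|f\|\le3|w|$ and $f=0$ on $I$.

**Lemma 2.2.** *We have*
$$
\mathbb EX_B^-(w)\le n\Delta(w)\le\mathbb EX_B^+(w),\qquad X_B^+(w)-X_B^-(w)\le\mathcal Y_n(6|w|).
$$

*Proof.* The second statement is (2.3) with $D=B$.

For the first, take $\mu\in\mathcal G_0$. Put $B_j=B+jn$ and $\mu_j=\mu^{w,[1,jn]}$, with $\mu_0=\mu$. By the Gibbs property and (2.1),
$$
\sum_{j=0}^{k-1}\Phi_{\mu_j}(w,B_j)=\Phi_\mu(w,[1,kn])=F_{[1,kn]}(w)-F_{[1,kn]}(0)-kn\,m\cdot w+O\big((kn)^{1-s}\big).
$$
The $j$-th summand lies between $X^-_{B_j}(w)$ and $X^+_{B_j}(w)$. Take expectations, divide by $k$, and let $k\to\infty$. ∎

### 2.2 Proofs of Theorems 1.3 and 1.1

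Call $\phi:[1,\infty)\to(0,\infty)$ *admissible* if $\phi(r)$ is nondecreasing and $\phi(r)/r$ is nonincreasing. Put
$$
Q_n(\phi)=\sum_{r=1}^n\phi(r)^2\,r^{-2-s}.
$$

**Proposition 2.3** (Energy bound). *Let $\phi$ be admissible. The following hold with $C=C(\alpha)$.*

*(i) Let $I,I'$ be disjoint intervals with $|I|\le n$. Let $d$ be a bounded random sequence with $\|d(I'')\|_{L^2}\le\phi(|I''|)$ for every finite subinterval $I''$ of $I$ or of $I'$. Then $\|Y(I,I')\|_{L^1}\le CQ_n(\phi)$.*

*(ii) If $\mathbb E\big[(|I|R_I(t))^2\big]\le\phi(|I|)^2$ for all intervals $I$, then $\mathbb E\mathcal Y_n(t)\le CQ_n(\phi)$.*

**Proposition 2.4** (Smoothing). *For $n\ge1$ and $0<t\le t_n$,*
$$
\omega(t)\le\frac{4t}{t_n}\,\omega(4t_n)+\frac{4\,\mathbb E\mathcal Y_n(24t_n)}{nt}.
$$

**Proposition 2.5** (Magnetization bound). *Fix $\gamma\in(\gamma_0,1)$, $a\in(0,\gamma/2)$, $A\ge1$ and a compact set $\mathcal K\subset\mathcal P$. There is a constant $C$ with the following property. If the parameters lie in $\mathcal K$ and $\omega(\tau)\le A\tau^\gamma$ for all $\tau\ge t_n$, then*
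$$
\mathbb E\big[R_I(24t_n)^2\big]\le C\min(|I|,n)^{-2a}\quad\text{for every interval }I.
$$

**Proof of Theorem 1.3.** *Step 1: improving the exponent.* For $\gamma\in(\gamma_0,1)$, put
$$
\chi=\min(s+\gamma,1),\qquad\varrho=\chi+\frac{1-\gamma}2,\qquad\gamma^+=1-\frac{1-\gamma}{\varrho}.
$$
Since $1-2s<\gamma<1$, we have $\varrho>1$, and hence $\gamma^+>\gamma$.

Fix $\gamma'\in(\gamma,\gamma^+)$, $A\ge1$ and a compact set $\mathcal K$. We claim that there is $t_*\in(0,1)$ such that, for parameters in $\mathcal K$ and $t\le t_*$,
$$
\omega(\tau)\le A\tau^\gamma\ \text{ for all }\tau\ge2t\quad\Longrightarrow\quad\omega(t)\le t^{\gamma'}. \tag{2.4}
$$
Take $n=\lceil t^{-2/\varrho}\rceil$. Then $t_n\asymp t^{1/\varrho}$, so $t_n\ge2t$ for small $t$. By Proposition 2.5, we may apply Proposition 2.3(ii) with $\phi(r)=Cr\min(r,n)^{-a}$. Given $\iota>0$, choosing $a$ close to $\gamma/2$ yields
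$$
\mathbb E\mathcal Y_n(24t_n)\le C\sum_{r\le n}r^{-s-2a}\le Cn^{1-\chi+\iota}.
$$
Proposition 2.4 now gives
$$
\omega(t)\le Ct\,n^{(1-\gamma)/2}+Ct^{-1}n^{-\chi+\iota}\le Ct^{\gamma^+-2\iota/\varrho}.
$$
For small $\iota$ and $t_*$, this proves (2.4).

*Step 2: the gap and openness.* Consider a point of $\mathcal U$. For each $\gamma\in(\gamma_0,\min(\zeta,1))$, there is $A\ge4$ such that $\omega(\tau)\le\frac A2\tau^\gamma$ for all $\tau>0$. By (2.4), $\zeta\ge\gamma^+$. If $\zeta<1$, letting $\gamma\uparrow\zeta$ gives $\zeta\ge\zeta^+>\zeta$, a contradiction. Hence $\zeta\ge1$.

Fix one such pair $\gamma,A$, a compact neighborhood $\mathcal K$ of the point, and a corresponding $t_*$. By continuity of $p$, all sufficiently close parameters satisfy $\omega(\tau)\le A\tau^\gamma$ on $[t_*,1]$. The same bound holds for $\tau\ge1$ because $\omega\le2$.

Apply (2.4) successively on $[t_*/2,t_*]$, $[t_*/4,t_*/2]$, and so on. This extends the bound to all $\tau>0$. Thus $\mathcal U$ is open.

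*Step 3: uniqueness.* Since $\zeta\ge1$, the pressure is differentiable at $H$, and $m=\nabla p(H)$. Proposition 2.5 with $n=|I|$ gives
$$
\mathbb E\big[R_I(0)^2\big]\le C_a|I|^{-2a}\quad\text{for every }a\in(0,1/2).
$$
This proves (1.2). Choosing $2a>1-s$ in Proposition 2.3(ii) gives $\sup_n\mathbb E\mathcal Y_n(0)<\infty$. By stationarity and Fatou's lemma, almost surely
$$
L:=\liminf_{n\to\infty}\ \sup_{\mu,\nu\in\mathcal G_0}\mu\otimes\nu\big(|Y_{[-n,n]}|\big)<\infty .
$$

We finish with an argument in the spirit of [6]. Let $\mu,\nu\in\mathcal G_0$ and let $E$ be a cylinder event. For large $n$, (2.2) gives
$$
\nu(E)=\mu\otimes\nu\big(\mathbf 1_E(\sigma)\,e^{-\beta Y_{[-n,n]}}\big).
$$
Markov's inequality along a suitable subsequence then yields
$$
\nu(E)\ge e^{-\beta(2L+1)}\big(\mu(E)-\tfrac12\big).
$$
By approximation, this holds for all Borel sets $E$. So no two Gibbs measures are mutually singular. Distinct extremal Gibbs measures are mutually singular, and every Gibbs measure is a mixture of extremal ones [12, Chapter 7]. Uniqueness follows. ∎

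**Proof of Theorem 1.1.** The set $\mathcal U$ is open and disjoint from $\mathcal N$, so it is disjoint from the closure of $\mathcal N$. For the Ising model, $M(0)>0$ implies that the plus and minus states differ with positive probability. The second assertion therefore follows from (1.1). ∎

### 2.3 Energy bound

**Proof of Proposition 2.3.** By symmetry, assume that $I$ lies to the left of $I'$. Let $I_r$ consist of the last $\min(r,|I|)$ sites of $I$, and let $I'_r$ consist of the first $\min(r,|I'|)$ sites of $I'$. For $\xi>0$ and $r\ge1$, put $q_\xi(r)=(1-e^{-\xi})e^{-\xi(r-1)}$. Summation by parts gives
$$
U_\xi:=\sum_{x\in I}e^{-\xi(\max I-x)}d_x=\sum_{r\ge1}q_\xi(r)\,d(I_r),\qquad U'_\xi:=\sum_{y\in I'}e^{-\xi(y-\min I')}d_y=\sum_{r\ge1}q_\xi(r)\,d(I'_r).
$$
Since $r^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty\xi^{\alpha-1}e^{-\xi r}\,d\xi$, we obtain
$$
|Y(I,I')|\le C\int_0^\infty\xi^{\alpha-1}e^{-\xi}\,|U_\xi|\,|U'_\xi|\,d\xi. \tag{2.5}
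$$

The probability distribution $q_\xi$ has mean at most $r_\xi=1+1/\xi$. Admissibility gives $\phi(r)\le(1+r/r_\xi)\phi(r_\xi)$. Hence
$$
\|U'_\xi\|_{L^2}\le2\phi(r_\xi),\qquad\|U_\xi\|_{L^2}\le2\phi(\min(r_\xi,n)).
$$
Apply Cauchy–Schwarz in (2.5). The range $\xi\ge1$ contributes at most $C\phi(1)^2$. For $\xi\le1$, use $\xi^{\alpha-1}\le\xi^s$ and substitute $r=1/\xi$. This range contributes at most
$$
C\int_1^n\phi(r)^2r^{-2-s}\,dr+C\,\frac{\phi(n)^2}{n}\int_n^\infty r^{-1-s}\,dr\le CQ_n(\phi).
$$
For the last term we used $\phi(r)\ge\phi(n)/2$ for $r\ge n/2$. This proves (i).

For (ii), apply (2.5) to $B$ and each of the two half-lines forming $B^c$. For $\mu,\nu\in\mathcal G_t$,
$$
\|U_\xi\|_{L^2(\mu\otimes\nu)}\le2\sum_rq_\xi(r)\,|I_r|\,R_{I_r}(t),
$$
and similarly for $U'_\xi$. These bounds do not depend on $\mu$ or $\nu$. Take the supremum, and repeat the preceding computation in $L^2(\mathbb P)$. ∎

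### 2.4 Smoothing

**Proof of Proposition 2.4.** Fix a unit vector $e$. Write
$$
h=h^\perp+n^{-1/2}Z\,e\,\mathbf 1_B,\qquad Z=n^{-1/2}\sum_{x\in B}e\cdot h_x .
$$
Then $Z$ is a standard Gaussian independent of $h^\perp$. Select $\mu^\perp\in\mathcal G(\varepsilon h^\perp+H)$ measurably in $h^\perp$. Its tilt $\mu=(\mu^\perp)^{t_nZe,B}$ belongs to $\mathcal G_0$.

Put $\Psi(y)=\mathbb E\Phi_\mu(ye,B)$ and $\Gamma_n=\mathbb E\mathcal Y_n(24t_n)$. Both $\Psi(y)$ and $n\Delta(ye)$ lie in $[\mathbb EX^-_B(ye),\mathbb EX^+_B(ye)]$. So Lemma 2.2 gives
$$
|\Psi(y)-n\Delta(ye)|\le\Gamma_n\qquad\text{for }|y|\le4t_n. \tag{2.6}
$$

The function $G(y)=\mathbb E\Phi_{\mu^\perp}(ye,B)$ is convex and Lipschitz, and
$$
\Psi(y)=\mathbb E\big[G(y+t_nZ)-G(t_nZ)\big].
$$
Thus $\Psi(0)=0$ and $\Psi''=G''*\varphi$, where $G''$ is a positive measure and $\varphi$ is the density of $t_nZ$.

Let $|y|\le t_n$ and $z\in\mathbb R$. On the interval of length $t_n$ that starts at $y$ and points towards $z$, we have $\varphi(\,\cdot-z)\ge e^{-1/2}\varphi(y-z)$. Integrating this against $G''(dz)$ and then using convexity gives
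$$
\Psi''(y)\le\frac{e^{1/2}}{t_n}\big(\Psi'(2t_n)-\Psi'(-2t_n)\big)\le\frac{\Psi(4t_n)+\Psi(-4t_n)}{t_n^2}.
$$
Integrate twice and use (2.6). For $|y|\le t$, this gives
$$
n\big(\Delta(ye)+\Delta(-ye)\big)\le\frac{t^2}{t_n^2}\big(4nt_n\,\omega(4t_n)+2\Gamma_n\big)+2\Gamma_n .
$$
Maximize over $y$ and $e$, and divide by $nt$. ∎

### 2.5 Magnetization bound

Fix $\gamma,a,A,\mathcal K$ as in Proposition 2.5. Choose $b\in(a,\gamma/2)$ and put $c_0=\max(1-s,2b)$. Since $\gamma>1-2s$ and $2b<\gamma<1$, we have $c_0+(1-\gamma)/2<1$. Choose $\kappa>0$ such that
$$
\kappa\le\frac12-\frac a\gamma,\qquad c_0+\frac{1-\gamma}2+7\kappa\le1. \tag{2.7}
$$
Then set
$$
\theta=\frac{(1+\gamma)\kappa}2,\qquad q=\frac{2(4+2/s)}{(1-\gamma)\kappa},\qquad c_1=8\sqrt N,\qquad\tau(u)=\Big(\frac u{c_1A}\Big)^{1/\gamma}.
$$
Note that $\gamma\kappa<\theta<\kappa$ and $q>2$.

**Lemma 2.6.** *There is a constant $C_*$, independent of $\tau_0$, with the following property. Suppose that the parameters lie in $\mathcal K$ and that $\omega(\tau)\le A\tau^\gamma$ for all $\tau\ge\tau_0$. Then, for all $n\ge1$ and all $u>0$ with $\tau(u)\ge\tau_0$,*
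$$
\mathbb P\big(R_{[1,n]}(\tau(u)n^{-\kappa})>u\big)\le C_*(un^a)^{-q}.
$$

We use the following consequence of the bounded differences inequality [17]. For a product probability measure with $K$ coordinates and a measurable set $\mathcal C$, the Hamming distance satisfies
$$
\mathbb P(\mathcal C)\,\mathbb P\big(\operatorname{dist}(\cdot,\mathcal C)\ge k\big)\le e^{-k^2/(2K)}. \tag{2.8}
$$

*Proof.* We argue by induction on $n$. Below, "large $n$" means $n>n_0$, where $n_0$ does not depend on $u$, $\tau_0$ or $C_*$. Since $R_I\le2$, the choice $C_*=(2n_0^a)^q$ covers all $n\le n_0$.

For $n>n_0$, we may assume that $u<2$ and $C_*(un^a)^{-q}<1$. In particular $u\ge n^{-a}$. Put
$$
\tau=\tau(u),\qquad t=\tau n^{-\kappa},\qquad v=un^\theta,\qquad\ell=\lceil n^{1-2\kappa}\rceil<n .
$$
Partition $B$ into $K=\lceil n/\ell\rceil\le2n^{2\kappa}$ sub-blocks of length at most $\ell$.

*Step 1: a good event.* Let $V=[-n^{2/s},n^{2/s}]$. Let $\mathcal E$ be the event that
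$$
R_I(4\tau)\le u_{|I|}\ \text{ for all intervals }I\subset V\text{ with }|I|\le\ell,\qquad\text{where }u_r=v(\ell/r)^b .
$$
For $r\le\ell$ and large $n$,
$$
\tau(u_r)\,r^{-\kappa}\ge\tau\,n^{\theta/\gamma-\kappa}\ge4\tau,\qquad u_r\,r^a\ge v\ell^a\ge un^a\,n^{(1-\gamma)\kappa/2}.
$$
There are at most $3n^{1+2/s}$ such intervals. The induction hypothesis and the choice of $q$ give
$$
\mathbb P(\mathcal E^c)\le n^{-2}\,C_*(un^a)^{-q}\le n^{-2}. \tag{2.9}
$$
Let $\phi(r)=4v\max(r,\ell^br^{1-b})$, which is admissible. On $\mathcal E$, subadditivity shows that every interval $I\subset V$ satisfies
$$
|I|\,R_I(4\tau)\le\tfrac12\phi(|I|). \tag{2.10}
$$

*Step 2: comparing two good environments.* Fix $w\in\{\pm\tau e_1,\dots,\pm\tau e_N\}$ and put $k=\sqrt K\log n$. Suppose that $h,h'\in\mathcal E$ differ on at most $k$ sub-blocks of $B$. They may differ arbitrarily outside $B$. We claim that, for large $n$,
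$$
\sup_{\mu\in\mathcal G_t(h)}\Phi_\mu(w,B)\le X_B^-(w)(h')+\tau nu/c_1. \tag{2.11}
$$

Let $\mu\in\mathcal G(\varepsilon h+H+f)$ with $\|f\|\le t$. Let $\nu$ be any of the measures in the definition of $X_B^-(w)(h')$. Let $D$ be the union of the sub-blocks on which $h=h'$. On $D$, the fields of $\mu$ and $\nu$ differ by $f$.

We have $\mu^{w,B}\in\mathcal G_{4\tau}(h)$ and $\nu\in\mathcal G_{4\tau}(h')$. By (2.10), under $\mu^{w,B}\otimes\nu$,
$$
\|d(I)\|_{L^2}\le\phi(|I|)\qquad\text{for every interval }I\subset V.
$$
We bound the expectations of the three error terms in (2.3).

1. Summation by parts in each sub-block bounds the contribution of $\sum_{x\in D}f_x\cdot d_x$ by $4Ktv\ell\le Ctvn$.

2. The term $w\cdot d(B\setminus D)$ contributes at most $4k\tau v\ell$.

3. Each of $D$ and $V\setminus D$ is a union of at most $K+1$ intervals. By Proposition 2.3(i), the term $Y(D,V\setminus D)$ contributes at most $CK^2Q_n(\phi)\le CK^2v^2n^{c_0}\log n$. The remainder $Y(D,V^c)$ is $O(1)$, and it is absorbed because $v^2n^{c_0}\ge1$.

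Since $u\ge n^{-a}$, we have $u/\tau\le Cn^{a(1/\gamma-1)}\le Cn^{(1-\gamma)/2}$. After division by $\tau nu$, the three errors therefore sum to at most
$$
Cn^{\theta-\kappa}+Cn^{\theta-\kappa}\log n+Cn^{4\kappa+2\theta+c_0-1+(1-\gamma)/2}\log n .
$$
This tends to zero by $\theta<\kappa$ and (2.7), which proves (2.11).

*Step 3: concentration.* By Lemma 2.2 and the hypothesis on $\omega$,
$$
\mathbb EX_B^-(w)\le n\tau\,\omega(\tau)\le\tau nu/c_1 .
$$
Markov's inequality for the nonnegative variable $X_B^-(w)+2\tau n$ gives
$$
\mathbb P\big(X_B^-(w)\le2\tau nu/c_1\big)\ge\frac u{4c_1}.
$$
Let $\mathcal C=\mathcal E\cap\{X_B^-(w)\le2\tau nu/c_1\}$. By (2.9) and $u\ge n^{-1/2}$, we have $\mathbb P(\mathcal C)\ge1/n$ for large $n$.

Apply (2.8) with $K+1$ coordinates, namely the disorder in each sub-block and the disorder outside $B$. The Hamming distance from $h$ to $\mathcal C$ is less than $k$, except with probability at most $ne^{-(\log n)^2/4}$.

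Combine this with (2.11) for all $2N$ choices of $w$. We obtain
$$
\Phi_\mu(\pm\tau e_i,B)\le3\tau nu/c_1\qquad\text{for all }\mu\in\mathcal G_t\text{ and }i\le N, \tag{2.12}
$$
outside an event of probability at most
$$
n^{-2}C_*(un^a)^{-q}+2Nn\,e^{-(\log n)^2/4}\le C_*(un^a)^{-q}.
$$
The last inequality holds for large $n$ because $u<2$ and $C_*\ge1$.

*Step 4: thermal fluctuations.* Assume (2.12). Chernoff's bound gives, for $\mu\in\mathcal G_t$,
$$
\mu\big(\pm e_i\cdot S_B\ge4nu/c_1\big)\le e^{-\beta\tau nu/c_1}.
$$
Moreover, $\tau nu\ge C^{-1}n^{1-a-a/\gamma}\ge C^{-1}n^{(1-\gamma)/2}$. Hence, for large $n$,
$$
\mu\big(|S_B|^2\big)\le N(4nu/c_1)^2+8Nn^2e^{-\beta\tau nu/c_1}\le n^2u^2 .
$$
Thus $R_B(t)\le u$, which completes the induction. ∎

**Proof of Proposition 2.5.** Apply Lemma 2.6 with $\tau_0=t_n$. Let $r\le n$ and $u\ge C_1r^{-a}$. If $C_1$ is large, the first condition in (2.7) gives $\tau(u)r^{-\kappa}\ge24t_n$. Therefore
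$$
\mathbb P\big(R_{[1,r]}(24t_n)>u\big)\le C_*(ur^a)^{-q}.
$$
Since $q>2$, integration proves the claim for $|I|\le n$. For a longer interval, partition it into intervals of length at most $n$ and comparable to $n$, and use subadditivity. ∎

## 3 Uniqueness for $\alpha\ge3/2$

Throughout this section we fix a point of $\mathcal P$, and constants may depend on it. By Theorem 1.3, it suffices to prove $\zeta>0$.

### 3.1 Uniqueness for $\alpha>3/2$

**Proof of Theorem 1.2 for $\alpha>3/2$.** Here $s>1/2$, and (2.1) gives $\mathcal Y_n\le Cn^{1-s}$. Take $n=\lceil t^{-4/(2s+1)}\rceil$, so that $t\le t_n$ for small $t$. Proposition 2.4 and $\omega\le2$ give
$$
\omega(t)\le Ct\sqrt n+Ct^{-1}n^{-s}\le Ct^{(2s-1)/(2s+1)}.
$$
Hence $\zeta>0$. ∎

### 3.2 Uniqueness for $\alpha=3/2$

Now $s=1/2$. The first lemma is the rounding phenomenon of [3]. We include a short proof for our setting, following the ideas of [3, 9].

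**Lemma 3.1.** *We have $\omega(t)\to0$ as $t\downarrow0$.*

*Proof.* Fix a unit vector $e$, and let $m_-\le m_+$ be the one-sided derivatives of $y\mapsto p(H+ye)$ at $0$. By convexity, it suffices to show $m_-=m_+$ for every $e$. Put
$$
F^\eta(y)=\beta^{-1}\log Z_B^\eta(\varepsilon h+H+ye).
$$
Let $D_n^+$ and $D_n^-$ be the maximum and minimum of $n^{-1}(F^\eta)'(0)$ over $\eta$. By (2.1), $|F^\eta(y)-F_B(ye)|\le C_0\sqrt n$ for all $\eta$ and $y$.

We first show that $D_n^\pm\to m_\pm$ in probability. Lemma 2.2 and the Gibbs property give, for $y>0$,
$$
n\big(p(H+ye)-p(H)\big)\le\mathbb E\max_\eta\big(F^\eta(y)-F^\eta(0)\big)\le ny\,\mathbb ED_n^++\beta n^2y^2 .
$$
Letting $y\downarrow0$ yields $\mathbb ED_n^+\ge m_+$. On the other hand, convexity gives
$$
D_n^+\le\frac{F_B(ye)-F_B(0)+2C_0\sqrt n}{ny}.
$$
By (2.1), the right side converges in probability to $(p(H+ye)-p(H))/y$. Hence $(D_n^+-m_+)_+\to0$ in probability. Since $|D_n^+|\le1$ and $\mathbb ED_n^+\ge m_+$, it follows that $D_n^+\to m_+$ in probability. The same argument applies to $D_n^-$.

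Next, condition on $h^\perp$ as in Section 2.4. As a function of $Z$, the free energy $F_B(0)$ is convex, with derivative bounded by $\varepsilon\sqrt n$. Consider the $k$ intervals $[3jL,3(j+1)L]$, $0\le j<k$. On one of them, this derivative increases by at most $2\varepsilon\sqrt n/k$.

Suppose that $Z$ lies in the middle third of that interval. Each $F^\eta(0)$ is also convex in $Z$, with derivative $t_n(F^\eta)'(0)$. Bound this derivative by the difference quotients with steps $\pm L$, and compare these with the quotients of $F_B(0)$. This gives
$$
D_n^+-D_n^-\le\frac2k+\frac{4C_0}{\varepsilon L}.
$$
This event has probability at least $c(k,L)>0$, uniformly in $n$. Therefore $m_+-m_-\le2/k+4C_0/(\varepsilon L)$. Let $k,L\to\infty$. ∎

**Lemma 3.2.** *There is $\rho_*\in(0,1)$ such that, for $0<\tau\le1$ and $0<\rho\le\rho_*$,*
$$
\omega(\tau)\le\rho\quad\Longrightarrow\quad\omega(\tau\rho^3)\le\rho^{4/3}.
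$$

*Proof.* Take $n=\lceil(\tau\rho^2)^{-2}\rceil$, so that $t_n\asymp\tau\rho^2$. Let $I$ be an interval of length $r$, and let $|w|=\tau$. For every $\mu\in\mathcal G_{24t_n}$, the Gibbs property gives
$$
\Phi_\mu(w,I)\le F_I(w)-F_I(0)-r\,m\cdot w+C\sqrt r+48t_nr .
$$
The right side does not depend on $\mu$. By (2.1) and $0\le\Delta(w)\le\tau\rho$, its $L^2(\mathbb P)$ norm is at most $C(\tau\rho r+\sqrt r)$.

By Chernoff's bound,
$$
\mu\big((w\cdot S_I)_+^2\big)^{1/2}\le\Phi_\mu(w,I)_++2/\beta .
$$
Use this for $w=\pm\tau e_i$, together with $R_I\le2$. We obtain
$$
\big\|r\,R_I(24t_n)\big\|_{L^2(\mathbb P)}\le\phi(r):=C\big(\rho r+\min(r,\sqrt r/\tau)\big).
$$
This $\phi$ is admissible. Splitting the sum at $r=\tau^{-2}$ gives
$$
Q_n(\phi)\le C\big(\rho^2\sqrt n+1/\tau\big)\le C\rho^2\sqrt n .
$$
For small $\rho$ we have $4t_n\le\tau$. Propositions 2.3(ii) and 2.4 then give
$$
\omega(\sqrt\rho\,t_n)\le4\rho^{3/2}+\frac{C\rho^2\sqrt n}{n\sqrt\rho\,t_n}\le C\rho^{3/2}.
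$$
For small $\rho$, we also have $\sqrt\rho\,t_n\ge\tau\rho^3$ and $C\rho^{3/2}\le\rho^{4/3}$. ∎

**Proof of Theorem 1.2 for $\alpha=3/2$.** By Lemma 3.1, choose $\tau_0\le1$ with $\omega(\tau_0)\le\rho_0:=\rho_*$. Define
$$
\rho_{j+1}=\rho_j^{4/3},\qquad\tau_{j+1}=\tau_j\rho_j^3 .
$$
Lemma 3.2 gives $\omega(\tau_j)\le\rho_j$ for all $j$. Also $\tau_j=\tau_0(\rho_j/\rho_0)^9$, so $\tau_{j+1}\ge\tau_0\rho_j^{12}$. For $t\in[\tau_{j+1},\tau_j]$, it follows that
$$
\omega(t)\le\rho_j\le(t/\tau_0)^{1/12}.
$$
Hence $\zeta\ge1/12$, and Theorem 1.3 completes the proof. ∎
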